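\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Ibar}{\overline{I}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}

\title[A short proof for the projected Langevin dynamics]{A short proof of well-posedness and convergence for the projected Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 60H30}
\keywords{entropic optimal transport, McKean-Vlasov diffusions, Hellinger distance}

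\begin{document}

\begin{abstract}
The projected Langevin dynamics of Conforti, Lacker, and Pal form a diffusion with conditional expectations in its drift, arranged so that its law remains a coupling of two given probability measures. Their main theorem states that this equation is weakly well posed and that its law converges to the entropic optimal coupling. We give a short proof of the whole theorem, under weaker hypotheses on the marginals. The proof rests on one elementary estimate: the conditional expectation of a bounded function is Lipschitz in the underlying law, for the Hellinger distance. This makes the Picard iteration converge, gives uniqueness, and identifies the long-time limit. We use no parabolic regularity theory, no topological fixed point theorem, and no prior knowledge of the smoothness of the Schr\"odinger potentials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

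A Langevin diffusion samples, in the long run, from the probability measure that minimizes a free energy. Conforti, Lacker, and Pal \cite{CLP} found a diffusion that does the same when the minimization is restricted to measures with prescribed marginals. The restriction is enforced by conditional expectations in the drift. These are not continuous under weak convergence of the law, and much of the analysis in \cite{CLP} is devoted to the regularity estimates that make up for this. The purpose of this paper is to show that those estimates can be avoided.

We begin with the setting. Let $\mu(dx)=e^{-U(x)}dx$ and $\nu(dy)=e^{-V(y)}dy$ be probability measures on $\R^d$, let $\Pi(\mu,\nu)$ be the set of their couplings, and write $H$ for relative entropy. Given $\epsilon>0$ and a nonnegative cost $c\in L^1(\mu\otimes\nu)$, the \emph{entropic optimal transport} problem is
\[
\inf_{P\in\Pi(\mu,\nu)}\bigg(\int c\,dP+\epsilon H(P\,|\,\mu\otimes\nu)\bigg).
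\]
The following facts are classical; see \cite[Theorems 2.1 and 4.2]{Nutz}. There is exactly one minimizer $\pi$, and
\begin{equation}\label{eq:pi}
\pi(dx,dy)=e^{(\varphi(x)+\psi(y)-c(x,y))/\epsilon}\,\mu(dx)\nu(dy)
\end{equation}
for some $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$. These \emph{Schr\"odinger potentials} are determined a.e.\ up to an additive constant. Conversely, any coupling of the form \eqref{eq:pi}, with real-valued Borel functions in place of $\varphi$ and $\psi$, equals $\pi$.

With independent $d$-dimensional Brownian motions $W$ and $B$, the \emph{projected Langevin dynamics} are
\begin{equation}\label{eq:SDE}
\begin{split}
dX_t&=\big(\E[\nabla_xc(X_t,Y_t)\,|\,X_t]-\nabla_xc(X_t,Y_t)-\epsilon\nabla U(X_t)\big)dt+\sqrt{2\epsilon}\,dW_t,\\
dY_t&=\big(\E[\nabla_yc(X_t,Y_t)\,|\,Y_t]-\nabla_yc(X_t,Y_t)-\epsilon\nabla V(Y_t)\big)dt+\sqrt{2\epsilon}\,dB_t.
\end{split}
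\end{equation}
Weak solutions are understood as in \cite{CLP}; see Definition \ref{def:weak}. We prove the following.

\begin{theorem}\label{th:main}
Let $c$, $U$, and $V$ be of class $C^2$, and assume that:
\begin{itemize}
\item $\int e^{\delta|x|^2}(\mu+\nu)(dx)<\infty$ for some $\delta>0$;
\item $c\ge0$ has a bounded Hessian;
\item $U$ and $|\nabla U|^2$ belong to $L^1(\mu)$, and $V$ and $|\nabla V|^2$ belong to $L^1(\nu)$.
\end{itemize}
Fix $P_0\in\Pi(\mu,\nu)$.
\begin{enumerate}
\item Equation \eqref{eq:SDE} has a weak solution with initial law $P_0$, and it is unique in law.
\item For every $t\ge0$, the law $P_t$ of $(X_t,Y_t)$ belongs to $\Pi(\mu,\nu)$.
\item Both $H(P_t\,|\,\pi)$ and the $2$-Wasserstein distance from $P_t$ to $\pi$ tend to zero as $t\to\infty$.
\item The potentials are weakly differentiable, and as $t\to\infty$
\begin{align*}
\E[\nabla_xc(X_t,Y_t)\,|\,X_t=\cdot\,]&\to\nabla\varphi\quad\text{in }L^2(\mu),\\
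\E[\nabla_yc(X_t,Y_t)\,|\,Y_t=\cdot\,]&\to\nabla\psi\quad\text{in }L^2(\nu).
\end{align*}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CLP}. That theorem assumes in addition that $\nabla^2U$ and $\nabla^2V$ are bounded below, and that $\nabla U\in L^p(\mu)$ and $\nabla V\in L^p(\nu)$ for some $p>2(d+1)$.

\subsection{Comparison with the original proof}

In \cite[Section 3]{CLP}, existence for bounded coefficients comes from Schauder's theorem, with compactness supplied by interior H\"older estimates for parabolic equations. The same estimates serve to remove a truncation. Uniqueness is a separate argument, based on a weighted Pinsker inequality. The long-time analysis in \cite[Section 4 and Appendix A]{CLP} further requires a global upper bound on the density, two derivatives of the potentials, a Sobolev estimate for the conditional expectations, and uniform continuity in time. Three observations replace these steps.

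First, conditional expectations are Lipschitz for the Hellinger distance (Lemma \ref{le:Lip}). The obstacle to a Picard iteration $(\bP^n)$ is that the conditional expectations under $\bP^{n-1}$ and $\bP^n$ are close in $L^2(\bP^n)$, whereas $H(\bP^{n+1}\,|\,\bP^n)$ involves their distance in $L^2(\bP^{n+1})$. But the squared Hellinger distance is symmetric, so we may bound it by $H(\bP^n\,|\,\bP^{n+1})$ instead. The iteration then closes. A single Gronwall argument, based on the same lemma, removes the truncation and proves uniqueness.

Second, a bound on the entropy dissipation is an $H^1$ bound on the square root of the density. Rellich's theorem therefore gives compactness in the Hellinger distance, which is precisely the topology in which the drift is continuous. Conditional expectations never need to be differentiated. The differentiability of $\varphi$ and $\psi$ is obtained at the end, as a by-product.

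Third, the same $H^1$ bound gives $H(P_{t_n}\,|\,\pi)\to0$ along one sequence of times. Since the entropy is monotone, one sequence is enough, and the other modes of convergence follow.

Besides textbook stochastic calculus and Sobolev theory, and the description of $\pi$ above, we quote two results. They are Girsanov's theorem in the form of Lemma \ref{le:Girsanov}, and the superposition principle for the ordinary Langevin equation. Neither involves conditional expectations or nonlinear equations. The entropy dissipation inequality, whose approximation step is left to a reference in \cite{CLP}, is proved here in full.

\subsection{Additional prior literature}

Several parts of our plan come from \cite{CLP}: the computation showing that the marginals are preserved, the truncation of $\nabla c$, the balancing of a Gronwall constant against a subgaussian tail on short time intervals, and the study of sequences along which the dissipation $\Ibar$ vanishes.

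We know of no other proof of \cite[Theorem 1.1]{CLP}. The closest later work is that of Feng, Sauldubois, and Zhang \cite{FSZ}, who prove exponential convergence on the torus from an arbitrary initial law. Their existence proof follows \cite{CLP}, and their convergence proof uses parabolic Schauder estimates. Arnese \cite{Arnese} studies well-posedness and particle approximations for conditional McKean-Vlasov equations with bounded coefficients. Sauldubois and Zhang \cite{SZ} treat a variant of \eqref{eq:SDE} for weak optimal transport, using Sobolev estimates and compactness in the adapted topology. Drifts of a similar form appeared earlier in the adaptive biasing force method \cite{LRS,JLR}.

Combining Girsanov's theorem with a contraction argument is a known way to solve McKean-Vlasov equations whose drift is, at each point, Lipschitz in total variation \cite{Lacker}; see also \cite{Han}. Conditional expectations do not have this pointwise property. Lemma \ref{le:Lip} is an $L^2$ counterpart of known $L^1$ bounds in terms of total variation, for which see \cite{CP} and \cite[Section 2.3]{FSZ}. The entropy balance for diffusions with square-integrable drift goes back to F\"ollmer \cite{Follmer}, and its derivation by mollification is in the spirit of \cite[Chapter 7]{BKRS}.

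\subsection{Organization of the paper}

Section \ref{se:Hellinger} contains the estimates on conditional expectations. Parts (1) and (2) of Theorem \ref{th:main} are proved in Section \ref{se:wellposed}, and parts (3) and (4) in Section \ref{se:longtime}.

\section{Conditional expectations and the Hellinger distance}\label{se:Hellinger}

The hypotheses of Theorem \ref{th:main} are in force from now on. We take $\epsilon=1$. This loses nothing, since $(X_{t/\epsilon},Y_{t/\epsilon})$ solves \eqref{eq:SDE} with $(c/\epsilon,1)$ in place of $(c,\epsilon)$, a change which preserves $\pi$ and divides the potentials by $\epsilon$. We write $\Pi=\Pi(\mu,\nu)$, $z=(x,y)$, $Z=(X,Y)$, and $\Psi(z)=U(x)+V(y)$. The norm and inner product of $L^2(P)$ are $\|\cdot\|_P$ and $\langle\cdot,\cdot\rangle_P$. Constants $C$ depend only on $(d,c,U,V)$ and may change from line to line.

If probability measures $P$ and $Q$ on a measurable space have densities $p$ and $q$ with respect to a measure $\lambda$, their \emph{Hellinger distance} is $\dH(P,Q)=\|\sqrt p-\sqrt q\|_{L^2(\lambda)}$. This is a complete metric, it is bounded by $\sqrt2$, and it does not increase under measurable maps. It satisfies $\dH^2(P,Q)\le H(P\,|\,Q)$. Factoring $p-q=(\sqrt p+\sqrt q)(\sqrt p-\sqrt q)$ and applying Cauchy-Schwarz gives
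\begin{equation}\label{eq:CS}
\bigg|\int F\,d(P-Q)\bigg|\le\big(\|F\|_P+\|F\|_Q\big)\,\dH(P,Q).
\end{equation}

Call a vector field on $\R^{2d}$ \emph{split} if it has the form $(x,y)\mapsto(f(x),g(y))$. A split field has the same $L^2$ norm under every coupling in $\Pi$. For a probability measure $P$ on $\R^{2d}$ and a field $a=(a^1,a^2)$, let
\[
A_Pa(x,y):=\big(\E_P[a^1\,|\,X=x],\ \E_P[a^2\,|\,Y=y]\big).
\]
Thus $A_P$ is the orthogonal projection of $L^2(P;\R^{2d})$ onto the split fields. When $|a|\le r$, we always choose versions of the two conditional expectations that are bounded by $r$ everywhere. The first lemma makes no assumption on the marginals.

\begin{lemma}\label{le:Lip}
If $a$ is a Borel field with $|a|\le r$, then for all probability measures $P$ and $Q$ on $\R^{2d}$,
\[
\|A_Pa-A_Qa\|_P\le10r\,\dH(P,Q).
\]
\end{lemma}
\begin{proof}
The field $h=A_Pa-A_Qa$ is split. Set $F=h\cdot(2a-A_Pa-A_Qa)$. In $\int F\,dP$ we may replace $a$ by $A_Pa$, which gives $\int F\,dP=\|h\|_P^2$. In the same way, $\int F\,dQ=-\|h\|_Q^2$. Since $|F|\le5r|h|$, inequality \eqref{eq:CS} yields
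\[
\tfrac12\big(\|h\|_P+\|h\|_Q\big)^2\le\|h\|_P^2+\|h\|_Q^2=\int F\,d(P-Q)\le5r\big(\|h\|_P+\|h\|_Q\big)\dH(P,Q).\qedhere
\]
\end{proof}

For $0<r<\infty$ let $a_r=\min(1,r/|\nabla c|)\nabla c$, and let $a_\infty=\nabla c$. Define
\[
b^r_P:=A_Pa_r-a_r-\nabla\Psi,\qquad b_P:=b^\infty_P.
\]
The drift of \eqref{eq:SDE} at time $t$ is $b_{P_t}$.

\begin{lemma}\label{le:drift}
There are constants $C,\kappa>0$ such that, for all $P,Q\in\Pi$, $r\in(0,\infty)$, and $m,n\in[r,\infty]$,
\begin{align}
\|b^n_Q\|_P&\le C,\label{eq:bound}\\
\|b^m_P-b^n_Q\|_P&\le10r\,\dH(P,Q)+Ce^{-\kappa r^2}.\label{eq:key}
\end{align}
In particular, if $P_k,P\in\Pi$ and $\dH(P_k,P)\to0$, then
\begin{equation}\label{eq:cont}
\|b_{P_k}-b_P\|_{P_k}=\|A_{P_k}\nabla c-A_P\nabla c\|_P\to0.
\end{equation}
\end{lemma}
\begin{proof}
We have $|\nabla c|^2\le C(1+|x|^2+|y|^2)$. By Cauchy-Schwarz and the subgaussian hypothesis, $\sup_{P\in\Pi}\int e^{4\kappa|\nabla c|^2}dP<\infty$ for some $\kappa>0$. Consequently,
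\[
\sup_{P\in\Pi}\|\nabla c\|_P\le C,\qquad\sup_{P\in\Pi}\|a_n-a_r\|_P\le\sup_{P\in\Pi}\big\|1_{\{|\nabla c|>r\}}\nabla c\big\|_P\le Ce^{-\kappa r^2}.
\]
For any field $h\in L^2(Q;\R^{2d})$ we have $\|A_Qh\|_P=\|A_Qh\|_Q\le\|h\|_Q$, because $A_Qh$ is split. Taking $h=a_n$ gives \eqref{eq:bound}. Taking $h=a_n-a_r$ gives $\|b^n_Q-b^r_Q\|_P\le Ce^{-\kappa r^2}$, and the same bound holds for $b^m_P-b^r_P$. Now \eqref{eq:key} follows from Lemma \ref{le:Lip}, as $b^r_P-b^r_Q=A_Pa_r-A_Qa_r$. For \eqref{eq:cont}, use \eqref{eq:key} with $m=n=\infty$ and $Q=P_k$, and send first $k$ and then $r$ to infinity.
\end{proof}

\section{Well-posedness of the SDE}\label{se:wellposed}

Fix $P_0\in\Pi$. For each level $r\in(0,\infty]$ we consider
\begin{equation}\label{eq:SDEr}
dZ_t=b^r_{P_t}(Z_t)\,dt+\sqrt2\,d(W_t,B_t),\qquad P_t=\mathrm{Law}(Z_t),
\end{equation}
with initial law $P_0$. At level $r=\infty$ this is \eqref{eq:SDE}.

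\begin{definition}\label{def:weak}
A \emph{weak solution at level $r$} is a continuous adapted process $Z$, on a filtered probability space carrying a $2d$-dimensional Brownian motion $(W,B)$, such that $Z_0\sim P_0$ and $dZ_t=\beta_t\,dt+\sqrt2\,d(W_t,B_t)$. Here $\beta$ is progressively measurable, $\E\int_0^T|\beta_t|\,dt<\infty$ for all $T$, and $\beta_t=b^r_{P_t}(Z_t)$ a.s.\ for a.e.\ $t$.
\end{definition}

We use boldface for laws on $C(\R_+;\R^{2d})$, and $Z$ also denotes the canonical process. For such a law $\bP$, we write $P_t$ for its marginal at time $t$ and $\bP[t]$ for the law of the path up to time $t$. Note that $\dH(\bP[t],\bQ[t])$ is nondecreasing in $t$ and dominates $\dH(P_t,Q_t)$. Given a Borel field $b_t(z)$, we say that $\bP$ \emph{has drift $b$} if, under $\bP$, we have $Z_0\sim P_0$ and
\[
M^b_t:=Z_t-Z_0-\int_0^tb_s(Z_s)\,ds
\]
is well defined and is $\sqrt2$ times a Brownian motion in the filtration of $Z$. Let $\bS$ be the law with drift $0$. Fields such as $A_{P_t}a_r(z)$ are taken to be jointly Borel in $(t,z)$. A version valid for a.e.\ $t$ is obtained by conditioning on $(t,x)$ and on $(t,y)$ under the probability measure $e^{-t}dt\,P_t(dz)$.

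\subsection{Preservation of marginals}

We use the superposition principle of Figalli \cite{Figalli} and Trevisan \cite[Theorem 2.5]{Trevisan}, in the following case. Suppose a weakly continuous family of probability measures $(\mu_t)_{t\in[0,T]}$ satisfies
\begin{equation}\label{eq:FP}
\int_0^T\!\!\int|\nabla U|\,d\mu_t\,dt<\infty,\qquad\partial_t\mu_t=\Delta\mu_t+\dive(\mu_t\nabla U)\ \text{ in distributions}.
\end{equation}
Then the $\mu_t$ are the time marginals of a weak solution of
\begin{equation}\label{eq:Langevin}
d\bar X_t=-\nabla U(\bar X_t)\,dt+\sqrt2\,dW_t.
\end{equation}
The constant family $\mu_t=\mu$ satisfies \eqref{eq:FP}. Pathwise uniqueness holds for \eqref{eq:Langevin}, since $\nabla U$ is locally Lipschitz. By the Yamada-Watanabe theorem, \eqref{eq:Langevin} with initial law $\mu$ therefore has a global strong solution, unique in law, whose time marginals all equal $\mu$. It follows that the constant family is the only solution of \eqref{eq:FP} with $\mu_0=\mu$.

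The same holds for $(V,\nu)$. Running the two Langevin equations from $P_0$ with independent noises produces a reference law $\bR$ which has drift $-\nabla\Psi$ and satisfies $R_t\in\Pi$ for all $t$.

\begin{lemma}\label{le:marginals}
A weak solution at any level $r\in(0,\infty]$ satisfies $P_t\in\Pi$ for all $t\ge0$.
\end{lemma}
\begin{proof}
For a.e.\ $t$, the first component of the drift satisfies $\E[\beta^1_t\,|\,X_t]=-\nabla U(X_t)$. The laws $\mu_t$ of $X_t$ thus satisfy the first condition in \eqref{eq:FP} by Jensen's inequality, and the second by It\^o's formula. Hence $\mu_t=\mu$ for all $t$. The argument for $Y$ is the same.
\end{proof}

\subsection{Preliminary lemmas}

We need the following classical form of Girsanov's theorem, which asks for no regularity of the drift.

\begin{lemma}\label{le:Girsanov}
Suppose that $\bP$ has drift $b$ and that
\begin{equation}\label{eq:energy}
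\int_0^T|b_t(Z_t)|^2\,dt<\infty\quad\text{both $\bP$-a.s.\ and $\bS$-a.s.}
\end{equation}
Then $\bP[T]$ and $\bS[T]$ are equivalent, with
\[
\frac{d\bP[T]}{d\bS[T]}=\exp\bigg(\frac12\int_0^Tb_t(Z_t)\cdot dZ_t-\frac14\int_0^T|b_t(Z_t)|^2\,dt\bigg).
\]
If $(\bQ,b')$ is a second pair with these properties, then
\begin{equation}\label{eq:Girsanov}
\dH^2(\bP[T],\bQ[T])\le H(\bP[T]\,|\,\bQ[T])\le\frac14\int_0^T\|b_t-b'_t\|_{P_t}^2\,dt.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is the vector form of \cite[Theorem 7.7]{LS}, applied conditionally on $Z_0$. It gives
\[
\log\frac{d\bP[T]}{d\bQ[T]}=\frac12\int_0^T(b_t-b'_t)(Z_t)\cdot dM^b_t+\frac14\int_0^T|b_t-b'_t|^2(Z_t)\,dt.
\]
When the right side of \eqref{eq:Girsanov} is finite, the stochastic integral has mean zero under $\bP$.
\end{proof}

Condition \eqref{eq:energy} holds for every law we shall use. If $b+\nabla\Psi$ is bounded, then the integral is finite on every continuous path. In particular, $\bR[T]$ and $\bS[T]$ are equivalent. If $\bP$ is the law of a weak solution at any level $r$, then it has drift $b_t=b^r_{P_t}$. By Lemma \ref{le:marginals} and \eqref{eq:bound}, the integral has finite mean under $\bP$ and under $\bR$, and so it is also finite $\bS$-a.s.

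The next lemma identifies the limits of both of our approximations.

\begin{lemma}\label{le:limit}
For each $n$, let $\bP^n$ have drift $b^n$, with $b^n+\nabla\Psi$ bounded. If $(\bP^n[T])_n$ is $\dH$-Cauchy for every $T$, then there is a law $\bP$ with $\dH(\bP^n[T],\bP[T])\to0$ for every $T$. If moreover $b$ is a Borel field with $\int_0^T\|b^n_t-b_t\|_{P_t}\,dt\to0$ for every $T$, then $\bP$ has drift $b$.
\end{lemma}
\begin{proof}
The limits for different $T$ are consistent, and so define $\bP$. Fix $s<t$, a vector $\xi\in\R^{2d}$, and a bounded measurable function $F$ of the path up to time $s$. The uniformly bounded variables
\[
G_n=F\,\Big(\exp\big(i\xi\cdot(M^{b^n}_t-M^{b^n}_s)\big)-e^{-|\xi|^2(t-s)}\Big)
\]
satisfy $\E_{\bP^n}G_n=0$, so $\E_{\bP}G_n\to0$ by \eqref{eq:CS}. By hypothesis, $M^b$ is well defined $\bP$-a.s., and $M^{b^n}\to M^b$ locally uniformly in $\bP$-probability. By bounded convergence, $M^b_t-M^b_s$ is independent of the past under $\bP$, and is centered Gaussian with covariance $2(t-s)\mathrm{Id}$.
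\end{proof}

\subsection{The bounded case}

\begin{proposition}\label{pr:bounded}
There is a weak solution at every level $r<\infty$.
\end{proposition}
\begin{proof}
Let $\bP^0=\bR$. Given $\bP^n$, let $\bP^{n+1}$ be the law with drift $b^r_{P^n_t}$. This drift differs from that of $\bR$ by at most $3r$. Girsanov's theorem therefore constructs $\bP^{n+1}$ from $\bR$, and the densities $d\bP^n[T]/d\bR[T]$ are bounded in $L^2(\bR)$ uniformly in $n$, for each $T$.

Set $e_n(t)=\dH^2(\bP^n[t],\bP^{n+1}[t])$. For $n\ge1$, we apply \eqref{eq:Girsanov} with $\bP^n$ as the \emph{first} law, and then Lemma \ref{le:Lip}:
\[
e_n(t)\le\frac14\int_0^t\big\|A_{P^n_s}a_r-A_{P^{n-1}_s}a_r\big\|_{P^n_s}^2\,ds\le25r^2\int_0^te_{n-1}(s)\,ds.
\]
Hence $e_n(t)\le2(25r^2t)^n/n!$, and $\sum_n\sqrt{e_n(t)}<\infty$ for all $t$. Let $\bP$ be the limit given by Lemma \ref{le:limit}. For $t\le T$, Lemma \ref{le:Lip} gives
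\[
\|b^r_{P^n_t}-b^r_{P_t}\|_{P_t}\le10r\,\dH(\bP^n[T],\bP[T])\to0,
\]
so $\bP$ has drift $b^r_{P_t}$. Finally, $d\bP[T]/d\bR[T]\in L^2(\bR)$ by Fatou's lemma. Since $\|\nabla\Psi\|_{R_t}\le C$, Cauchy-Schwarz gives $\E_{\bP}\int_0^T|\nabla\Psi(Z_t)|\,dt<\infty$. This yields the integrability required in Definition \ref{def:weak}.
\end{proof}

\subsection{The unbounded case}

\begin{proof}[Proof of Theorem \ref{th:main}(1,2)]
Part (2) is Lemma \ref{le:marginals}. For part (1), define
\[
e_N(t):=\sup\dH^2(\bP[t],\bQ[t]),
\]
where $\bP$ and $\bQ$ range over the laws of all weak solutions at all levels in $[N,\infty]$. These functions are bounded by $2$, nondecreasing in $t$, and nonincreasing in $N$. Let $e=\lim_Ne_N$. We claim that $e\equiv0$.

For $r\le N$, inequalities \eqref{eq:Girsanov} and \eqref{eq:key} give
\[
e_N(t)\le50r^2\int_0^te_N(s)\,ds+Ct\exp(-2\kappa r^2).
\]
Letting $N\to\infty$, we see that $e$ satisfies the same inequality for every $r>0$. If $e$ vanishes on $[0,t_0]$, then Gronwall's lemma gives
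\[
e(t)\le Ct\exp\big((50(t-t_0)-2\kappa)r^2\big),\qquad t\ge t_0.
\]
Sending $r\to\infty$ shows that $e$ vanishes on $[0,t_0+\kappa/50]$. As $e(0)=0$, the claim follows by induction.

Two solutions at level $\infty$ satisfy $\dH^2(\bP[t],\bQ[t])\le e(t)=0$ for all $t$, which proves uniqueness. For existence, let $\bP^n$ be the law of a solution at level $n$, from Proposition \ref{pr:bounded}. By the claim, $(\bP^n[T])_n$ is Cauchy for each $T$. Its limit $\bP$ satisfies $P_t\in\Pi$ for all $t$. By \eqref{eq:key}, for every $r$,
\[
\limsup_{n\to\infty}\,\sup_{t\le T}\|b^n_{P^n_t}-b_{P_t}\|_{P_t}\le C\exp(-\kappa r^2),
\]
so the left side is zero. By Lemma \ref{le:limit}, $\bP$ has drift $b_{P_t}$. This drift is integrable by \eqref{eq:bound}, and so $\bP$ is the law of a weak solution.
\end{proof}

\section{Long-time convergence}\label{se:longtime}

Let $\bP$ be the law of the solution of \eqref{eq:SDE}. For a probability measure $P$ on $\R^{2d}$ with finite second moment, let $\Ent(P)=\int p\log p\in(-\infty,\infty]$ if $P$ has a Lebesgue density $p$, and let $\Ent(P)=\infty$ otherwise. The logarithm of the density of $\pi$ is $(\varphi-U)(x)+(\psi-V)(y)-c(x,y)$, and the first two terms have the same finite integral under every coupling. Therefore
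\begin{equation}\label{eq:free}
H(P\,|\,\pi)=\Ent(P)-\Ent(\pi)+\int c\,d(P-\pi),\qquad P\in\Pi.
\end{equation}

We say that $P$ has \emph{score} $\sigma\in L^2(P;\R^{2d})$ if it has a density $p$ with $\nabla p=\sigma p$ in distributions. In that case $p\in W^{1,1}(\R^{2d})$, and $\sqrt p\in H^1(\R^{2d})$ with $2\nabla\sqrt p=\sigma\sqrt p$. For $P\in\Pi$, define
\[
\Ibar(P):=\|\sigma-b_P\|_P^2
\]
if $P$ has a score $\sigma$, and $\Ibar(P):=\infty$ otherwise. This is the projected Fisher information of \cite{CLP}, written in a way that does not involve $\pi$. The convergence proof has two ingredients.

\begin{lemma}[Dissipation]\label{le:dissipation}
For $0<s<t$,
\[
H(P_t\,|\,\pi)+\int_s^t\Ibar(P_u)\,du\le H(P_s\,|\,\pi)<\infty.
\]
\end{lemma}

\begin{proposition}[Stability]\label{pr:stability}
Suppose $Q_n\in\Pi$ and $\Ibar(Q_n)\to0$. Then $H(Q_n\,|\,\pi)\to0$ along a subsequence. Moreover, $\varphi$ and $\psi$ are weakly differentiable, and $(\nabla\varphi,\nabla\psi)=A_\pi\nabla c$.
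\end{proposition}

We finish the proof of the theorem, and then return to these two statements.

\begin{proof}[Proof of Theorem \ref{th:main}(3,4)]
Lemma \ref{le:dissipation} gives $\int_1^\infty\Ibar(P_u)\,du<\infty$, so $\Ibar(P_{t_n})\to0$ for some $t_n\to\infty$. By Proposition \ref{pr:stability}, $\liminf_{t\to\infty}H(P_t\,|\,\pi)=0$. The entropy is nonincreasing, and hence it tends to zero. In particular, $\dH(P_t,\pi)\to0$. This implies weak convergence, and therefore $2$-Wasserstein convergence, because all couplings have the same second moment. By \eqref{eq:cont}, it also implies that $A_{P_t}\nabla c\to A_\pi\nabla c=(\nabla\varphi,\nabla\psi)$ in $L^2(\pi)$, which is (4).
\end{proof}

\subsection{Entropy dynamics}

\begin{proof}[Proof of Lemma \ref{le:dissipation}]
Write $b_u=b_{P_u}$, and recall that $\|b_u\|_{P_u}\le C$. Comparing $\bP$ with $\bS$ in \eqref{eq:Girsanov} gives $H(P_u\,|\,S_u)\le Cu$. For $u>0$ the measure $S_u$ is a Gaussian convolution, so it has a bounded density. Hence $\Ent(P_u)<\infty$, and $H(P_u\,|\,\pi)<\infty$ by \eqref{eq:free}.

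\medskip
\noindent\textbf{Step 1.} We show that $P_u$ has a score $\sigma_u$ for a.e.\ $u\in(s,t)$, that $\int_s^t\|\sigma_u\|_{P_u}^2du<\infty$, and that
\begin{equation}\label{eq:ent}
\Ent(P_t)-\Ent(P_s)\le\int_s^t\langle\sigma_u,b_u-\sigma_u\rangle_{P_u}\,du.
\end{equation}
Let $\gamma$ be the centered Gaussian density on $\R^{2d}$ with covariance $\delta\,\mathrm{Id}$, and set
\[
q_u(z)=\E[\gamma(z-Z_u)],\qquad j_u(z)=\E[b_u(Z_u)\gamma(z-Z_u)],\qquad F_u=\nabla q_u-j_u.
\]
These functions are smooth in $z$. By It\^o's formula, $u\mapsto q_u(z)$ is absolutely continuous, with $\partial_uq_u=\dive F_u$. For fixed $\delta$ we have, uniformly in $u$,
\begin{gather*}
|\log q_u(z)|\le C_\delta(1+|z|^2),\qquad\int(1+|z|^2)\big(|F_u|+|\dive F_u|\big)\,dz\le C_\delta,\\
\int\frac{|\nabla q_u|^2}{q_u}\,dz\le\frac{2d}{\delta},\qquad\int\frac{|j_u|^2}{q_u}\,dz\le\|b_u\|_{P_u}^2.
\end{gather*}
The first bound follows from $\E\log\gamma(z-Z_u)\le\log q_u(z)\le\log\gamma(0)$. The second follows from $\E[(1+|Z_u|^2)(1+|b_u(Z_u)|)]\le C$, and the last two from Cauchy-Schwarz. Together they justify Fubini's theorem and the integration by parts in
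\[
\Ent(q_t)-\Ent(q_s)=\int_s^t\!\!\int(1+\log q_u)\dive F_u\,dz\,du
=\int_s^t\!\!\int\frac{\frac14|j_u|^2-|\nabla q_u-\frac12j_u|^2}{q_u}\,dz\,du.
\]
Jensen's inequality gives $\Ent(q_s)\le\Ent(P_s)$. Also $\liminf_{\delta\to0}\Ent(q_t)\ge\Ent(P_t)$, because second moments converge and entropy relative to a fixed Gaussian is weakly lower semicontinuous. Thus
\[
\limsup_{\delta\to0}\int_s^t\!\!\int\frac{|\nabla q_u-\frac12j_u|^2}{q_u}\,dz\,du\le K:=\Ent(P_s)-\Ent(P_t)+\frac14\int_s^t\|b_u\|_{P_u}^2\,du.
\]
Integrate $\nabla q-\frac12j$ against a field $\xi\in C_c^\infty((s,t)\times\R^{2d};\R^{2d})$, apply Cauchy-Schwarz, and let $\delta\to0$. The result is
\[
\bigg|\int_s^t\!\!\int\big(\dive\xi_u+\tfrac12\xi_u\cdot b_u\big)\,dP_u\,du\bigg|^2\le K\int_s^t\|\xi_u\|_{P_u}^2\,du.
\]
By the Riesz representation theorem, there is a field $w$ with $\int_s^t\|w_u\|_{P_u}^2\,du\le K$ such that $\nabla P_u-\frac12b_uP_u=w_uP_u$ in distributions, for a.e.\ $u$. So $\sigma_u=w_u+\frac12b_u$ is the score of $P_u$. Expanding the square in $\int_s^t\|\sigma_u-\frac12b_u\|_{P_u}^2\,du\le K$ gives \eqref{eq:ent}.

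\medskip
\noindent\textbf{Step 2.} Put $v_u=b_u-\sigma_u$. Since $\nabla^2c$ is bounded, It\^o's formula and an integration by parts give
\[
\int c\,d(P_t-P_s)=\int_s^t\!\!\int(b_u\cdot\nabla c+\Delta c)\,dP_u\,du=\int_s^t\langle\nabla c,v_u\rangle_{P_u}\,du.
\]
Adding this to \eqref{eq:ent} and using \eqref{eq:free}, we obtain
\[
H(P_t\,|\,\pi)-H(P_s\,|\,\pi)\le\int_s^t\langle\sigma_u+\nabla c,v_u\rangle_{P_u}\,du=\int_s^t\Big(\langle b_u+\nabla c,v_u\rangle_{P_u}-\Ibar(P_u)\Big)du.
\]
The field $b_u+\nabla c$ is split, so it remains to check that $A_{P_u}v_u=0$. For $\chi\in C_c^\infty(\R^d;\R^d)$,
\[
\int\chi(x)\cdot\sigma^1_u\,dP_u=-\int\dive\chi\,d\mu=-\int\chi\cdot\nabla U\,d\mu.
\]
With the analogous identity in $y$, this says that $A_{P_u}\sigma_u=-\nabla\Psi$. The definition of $b_u$ gives $A_{P_u}b_u=-\nabla\Psi$ as well.
\end{proof}

\subsection{Couplings with small dissipation}

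\begin{proof}[Proof of Proposition \ref{pr:stability}]
We may assume that every $\Ibar(Q_n)$ is finite. Let $q_n$ and $\sigma_n$ be the density and score of $Q_n$.

\medskip
\noindent\textbf{Step 1.} We first extract a limit. By \eqref{eq:bound}, the norms $\|\sigma_n\|_{Q_n}$ are bounded, so $(\sqrt{q_n})$ is bounded in $H^1(\R^{2d})$. By Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}$ and a.e. It converges in $L^2$ because $\Pi$ is tight. Along this subsequence, $\dH(Q_n,Q)\to0$ for some $Q\in\Pi$ with density $q$. By \eqref{eq:cont}, $\|\sigma_n-b_Q\|_{Q_n}\to0$. Thus, for $\xi\in C_c^\infty(\R^{2d};\R^{2d})$,
\[
-\int\dive\xi\,dQ=\lim_n\langle\xi,\sigma_n\rangle_{Q_n}=\lim_n\langle\xi,b_Q\rangle_{Q_n}=\langle\xi,b_Q\rangle_Q,
\]
where the last step uses \eqref{eq:CS} and \eqref{eq:bound}. In other words, $\nabla q=b_Qq$.

\medskip
\noindent\textbf{Step 2.} We show that $q>0$ a.e.\ and $\nabla\log q=b_Q$. By \eqref{eq:bound}, $b_Q\in L^2(\mu\otimes\nu)$, so $b_Q$ is locally Lebesgue integrable. For $\delta>0$, the function $\ell_\delta=\log(q+\delta)$ has weak gradient $b_Qq/(q+\delta)$. On a ball $D$ with $Q(D)>0$, Poincar\'e's inequality gives
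\[
\int_D\int_D|\ell_\delta(z)-\ell_\delta(z')|\,dz\,dz'\le C_D\int_D|b_Q|\,dz<\infty.
\]
Restrict $z'$ to $D\cap\{q>0\}$ and let $\delta\downarrow0$. Fatou's lemma shows that $\log q\in L^1(D)$. As $D$ may be arbitrarily large, $q>0$ a.e. By dominated convergence, $\ell_\delta\to\log q$ and $\nabla\ell_\delta\to b_Q$ in $L^1_{\mathrm{loc}}$.

\medskip
\noindent\textbf{Step 3.} We identify $Q$. By Step 2, the function $G=\log q+c+\Psi$ has weak gradient $A_Q\nabla c=:(f(x),g(y))$. Fix a probability density $\chi\in C_c^\infty(\R^d)$, and set
\[
G_1(x)=\int G(x,y)\chi(y)\,dy,\qquad G_2(y)=\int G(x,y)\chi(x)\,dx.
\]
Then $\nabla G_1=f$ and $\nabla G_2=g$ weakly, so $G(x,y)-G_1(x)-G_2(y)$ is a.e.\ constant. Hence the coupling $Q=e^{G-c}\,\mu\otimes\nu$ has the form \eqref{eq:pi}. It follows that $Q=\pi$, and that $G_1$ and $G_2$ agree with $\varphi$ and $\psi$ up to constants. In particular, $(\nabla\varphi,\nabla\psi)=A_\pi\nabla c$.

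\medskip
\noindent\textbf{Step 4.} It remains to prove convergence in entropy. By the Sobolev inequality, $(\sqrt{q_n})$ is bounded in $L^p$ for some $p>2$. Interpolating with the $L^2$ convergence gives $\int q_n^{1+\theta}\to\int q^{1+\theta}<\infty$ for some $\theta>0$. The functions $\theta^{-1}q_n^{1+\theta}-q_n\log q_n$ are nonnegative and converge a.e., so Fatou's lemma yields $\limsup_n\Ent(Q_n)\le\Ent(\pi)$. Finally, $\int c\,dQ_n\to\int c\,d\pi$ by \eqref{eq:CS}, since $\sup_{P\in\Pi}\|c\|_P<\infty$. By \eqref{eq:free}, $H(Q_n\,|\,\pi)\to0$.
\end{proof}

\end{document}
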